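\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tpw}{\TT_{pw}}
\newcommand{\TZ}{\TT_{\mathrm{Zariski}}}
\newcommand{\set}[2]{\left\{#1:#2\right\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}

\title{On a sequence of endomorphisms with two Zariski limits}
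\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zariski topology, pointwise convergence topology,
  endomorphism monoid, $\omega$-categorical structure, model-complete
  core}

\begin{document}

\begin{abstract}
  Pinsker and Schindler found a transitive structure without
  algebraicity, homogeneous in a finite relational language, whose
  endomorphism monoid has a Zariski topology strictly coarser than the
  topology of pointwise convergence. We give a short proof of their
  theorem, for the same structure, by writing down a sequence of
  endomorphisms with two different Zariski limits. One parity argument
  handles all equations at once.

  We also derive their two sufficient conditions for equality of the
  topologies directly from a single amalgamation lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
There are two natural ways of saying that endomorphisms of a countable
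structure $\A$ are close to each other. The \emph{pointwise topology}
on $\End(\A)$ compares their values on finite subsets of the
domain. The \emph{Zariski topology}, studied for monoids
in~\cite{EJMMMP}, uses nothing but composition: it is the coarsest
topology in which every equation in one unknown has a closed set of
solutions. Every Hausdorff semigroup topology contains the Zariski
topology. Hence, if the two topologies agree, then the pointwise
topology is determined by the abstract monoid and is its coarsest
Hausdorff semigroup topology. After verifying this for many familiar
structures, Elliott, Jonu\v{s}as, Mitchell, P\'eresse and Pinsker
posed the following problem.

\begin{question}[{cf.~\cite[Question~3.1]{EJMPP}}]\label{q:main}
  Can the two topologies on $\End(\A)$ be different when $\A$ is an
  $\omega$-categorical relational structure?
\end{question}

Pinsker and Schindler~\cite{PS} showed that they can. Their example
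$\G$ is built from countably many complete bipartite graphs, and it is
transitive, finitely homogeneous and without algebraicity. Their proof
describes $\End(\G)$ explicitly and divides the equations into three
classes. The two harder classes are treated by a case analysis of
signs and by a density theorem for injections of $\N$, which rests on
a recursive construction of partial maps. In the same paper, they
proved that the topologies do agree under either of two conditions on
the model-complete core.

Further examples have appeared since. A positive answer to
Question~\ref{q:main} can be extracted from the counterexample to
reconstruction in~\cite{BEKP}; see the survey~\cite{MP}. Closer to our
subject, de la Nuez Gonz\'alez, Ghadernezhad, Marimon and
Pinsker~\cite[Theorem~A]{NGMP} proved that the Zariski topology is not
Hausdorff on a closed permutation group with locally finite algebraic
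closure and non-trivial centre, nor on the pointwise closure of such a
group. This covers the model-complete core of $\G$. It does not apply
directly to $\G$, whose automorphism group has trivial centre.

\subsection{Our work}
We reprove the theorem on $\G$, including the failure of the Hausdorff
property (Theorem~\ref{thm:counter}). Let $t_n$ collapse each of the
bipartite graphs onto one of its edges, and then reverse the first $n$
of these edges. The pointwise limit of $(t_n)$ reverses all the
edges. We show that in the Zariski topology, $(t_n)$ also converges to
the map which reverses none.

The structure and the two limits are those of~\cite{PS}. The identity
in Lemma~\ref{lem:sign} is a compact form of the sign computation made
there, and the involution occurring in it plays a role comparable to
that of the central element in~\cite{NGMP}. Our contribution is the
sequence, together with the observation that the two sides of an
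equation solved by infinitely many $t_n$ must have degrees of equal
parity. This removes the need for a density theorem, for the division
into classes, and for a description of $\End(\G)$.

So as to cover both main results of~\cite{PS}, we also prove the
sufficient conditions (Theorem~\ref{thm:positive}). Here the ideas are
those of~\cite{EJMMMP,EJMPP,PS}, and the gain is only in economy: one
lemma replaces two constructions of embeddings, and the
criterion~\cite[Lemma~5.3]{EJMMMP} is not used.

Section~\ref{sec:prelim} fixes the terminology, and
Section~\ref{sec:positive} treats the sufficient conditions. The new
argument is in Section~\ref{sec:counter}, which is independent of
Section~\ref{sec:positive} and makes no use of cores.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and their symmetries}
Structures $\A,\B,\dots$ are relational, with nonempty, at most
countable domains $A,B,\dots$. Substructures are induced, maps are
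composed from right to left, and $\N=\{0,1,\dots\}$. For
$Y\subseteq A$, let $\Stab(Y)$ be the group of automorphisms fixing
every element of $Y$. We call $\A$ \emph{transitive} if $\Aut(\A)$ has
only one orbit on $A$, and \emph{homogeneous} if all isomorphisms
between finite substructures extend to automorphisms. It has \emph{no
  algebraicity} if, for every finite $Y$, all orbits of $\Stab(Y)$ on
$A\setminus Y$ are infinite.

A countably infinite structure is \emph{$\omega$-categorical} if it is
the only countable model of its theory up to isomorphism. This is
equivalent to its automorphism group having finitely many orbits on
$n$-tuples for every $n$, and therefore holds for homogeneous
structures in finite languages; see~\cite{Hodges}.

\subsection{Topologies}
The \emph{pointwise topology} $\Tpw$ on $\End(\A)$ is generated by the
sets $\set{s}{s(a)=b}$ with $a,b\in A$. It is Hausdorff and makes
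composition continuous.

\begin{definition}
  A \emph{term of degree $k\geq 0$} is an expression
  $\varphi(s)=p_ksp_{k-1}s\cdots sp_0$ with coefficients
  $p_0,\dots,p_k\in\End(\A)$. The \emph{Zariski topology} $\TZ$ on
  $\End(\A)$ is generated by the sets
  \[
    M_{\varphi,\psi}:=\set{s\in\End(\A)}{\varphi(s)\neq\psi(s)},
  \]
  where $\varphi$ and $\psi$ are terms of
  arbitrary\footnote{Equal degrees are allowed, as
    in~\cite{EJMMMP,NGMP} and in the proofs of~\cite{PS}.} degrees.
\end{definition}

Terms define $\Tpw$-continuous maps into a Hausdorff space, so the
solution set of $\varphi(s)=\psi(s)$ is $\Tpw$-closed. Thus
$\TZ\subseteq\Tpw$.

\subsection{Cores}
A structure $\C$ is a \emph{model-complete core} if each of its
endomorphisms agrees, on any given finite set, with some
automorphism. In particular, its endomorphisms are injective. By a
theorem of Bodirsky~\cite[Theorem~16]{Bodirsky}, for every
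$\omega$-categorical $\A$ there is, up to isomorphism, exactly one
model-complete core with homomorphisms to and from $\A$, and this core
is finite or $\omega$-categorical. It is called the model-complete
core \emph{of} $\A$.

\section{The sufficient conditions}\label{sec:positive}

\subsection{Statement and tools}
Following~\cite{PS}, we say that an $\omega$-categorical structure
$\A$ has a \emph{mobile core} if for each $a\in A$ there are a
substructure $\C$ isomorphic to the model-complete core of $\A$ and a
map $g\in\End(\A)$ with $a\in g(A)\subseteq C$.

\begin{theorem}[{\cite[Theorem~3.2]{PS}}]\label{thm:positive}
  Suppose that $\A$ is $\omega$-categorical, has no algebraicity and
  has a mobile core. If its model-complete core is
  \begin{enumerate}[label=(\roman*)]
  \item finite, or
  \item infinite and without algebraicity,
  \end{enumerate}
  then $\TZ=\Tpw$ on $\End(\A)$.
\end{theorem}

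We use the classical link between the absence of algebraicity and
strong amalgamation (see~\cite{Cameron}) in the following form. It
covers the uses of both~\cite[Lemma~3.6]{EJMPP}
and~\cite[Lemma~3.6]{PS}.

\begin{lemma}\label{lem:amalgam}
  If $\B$ is $\omega$-categorical without algebraicity and
  $X\subseteq B$, then there are self-embeddings $f,h$ of $\B$ such
  that for all $x,y\in B$,
  \[
    f(x)=h(y)\iff x=y\in X.
  \]
\end{lemma}
\begin{proof}
  Given a finite $F\subseteq B$, choose $\alpha\in\Stab(F\cap X)$ with
  $|\alpha(F)\cap F|$ minimal. If we had $\alpha(x)\in F$ for some
  $x\in F\setminus X$, then an element of
  $\Stab(\alpha(F\setminus\{x\}))$ would move $\alpha(x)$ out of $F$,
  and composing it with $\alpha$ would contradict minimality. Hence
  the pair $(\alpha,\id_B)$ satisfies the required equivalence for
  $x,y\in F$.

  Take two copies of the elementary diagram of $\B$, with constants
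  $u_x$ and $v_x$ for $x\in B$. Add $u_x=v_x$ for $x\in X$, and
  $u_x\neq v_y$ for all other pairs $(x,y)$. We have just seen that
  this theory is finitely satisfiable. Since $\B$ has only countably
  many distinct relations, we may take the language to be countable,
  and compactness gives a countable model. By $\omega$-categoricity,
  its underlying structure can be identified with $\B$. Let $f(x)$ and
  $h(x)$ be the interpretations of $u_x$ and $v_x$.
\end{proof}

For the rest of the section, let $\A$ be as in
Theorem~\ref{thm:positive}. As in~\cite{EJMMMP}, we note that
\[
  W(p,b):=\set{s\in\End(\A)}{b\in sp(A)}
\]
is Zariski-open for all $p\in\End(\A)$ and $b\in A$. Indeed,
Lemma~\ref{lem:amalgam} with $X=A\setminus\{b\}$ gives endomorphisms
$f,h$ which differ exactly at $b$, and then
$W(p,b)=\set{s}{fsp\neq hsp}$.

Fix $a\in A$, and take $\C$ and $g$ as in the definition of a mobile
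core. Every $s\in\End(\A)$ is injective on $C$, because $gs|_C$ is an
endomorphism of $\C$. Given $s_0\in\End(\A)$, we must find a Zariski
neighbourhood of $s_0$ on which $s(a)=s_0(a)$.

\subsection{Finite cores}
\begin{proof}[Proof (of Theorem~\ref{thm:positive}(i))]
  As $g$ is injective on the finite set $C$, we have $g(A)=C$. The set
  \[
    U:=\bigcap_{b\in s_0(C)}W(g,b)=\set{s}{s_0(C)\subseteq s(C)}
  \]
  is Zariski-open and contains $s_0$. Since $|s_0(C)|=|C|$, each
  $s\in U$ maps $C$ onto $s_0(C)$, so $Ug:=\set{sg}{s\in U}$ is
  finite. Delete from $U$ the finitely many closed sets
  $\set{s}{sg=t}$ with $t\in Ug\setminus\{s_0g\}$. What remains is a
  neighbourhood of $s_0$ on which $sg=s_0g$, and hence $s(a)=s_0(a)$.
\end{proof}

\subsection{Infinite cores without algebraicity}
\begin{proof}[Proof (of Theorem~\ref{thm:positive}(ii))]
  Apply Lemma~\ref{lem:amalgam} to $\C$ and $X=\{a\}$, obtaining $f$
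  and $h$. Since $\C$ is a model-complete core, some automorphism of
  $\C$ sends $f(a)=h(a)$ to $a$. After composing with it, we have
  $f(a)=h(a)=a$ and $f(C)\cap h(C)=\{a\}$. Thus $fg$ and $hg$ are
  endomorphisms of $\A$ whose images lie in $C$ and meet exactly in
  $a$. Every $s\in\End(\A)$ is injective on $C$, so
  $sfg(A)\cap shg(A)=\{s(a)\}$. Consequently
  \[
    \set{s}{s(a)=s_0(a)}=W(fg,s_0(a))\cap W(hg,s_0(a))\in\TZ.\qedhere
  \]
\end{proof}

\section{The counterexample}\label{sec:counter}

\subsection{Definitions and basic properties}
We give the structure of~\cite{PS} in coordinates.

\begin{definition}
  The structure $\G$ has domain $G:=\N\times\{+1,-1\}\times\N$ and two
  binary relations:
  \begin{align*}
    (i,e,x)\mathrel{E_1}(i',e',x')&\iff i\neq i',\\
    (i,e,x)\mathrel{E_2}(i',e',x')&\iff i=i'\text{ and }e\neq e'.
  \end{align*}
  The \emph{blocks} of $\G$ are the sets
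  $\{i\}\times\{+1,-1\}\times\N$, and its \emph{parts} are the sets
  $\{i\}\times\{e\}\times\N$.
\end{definition}

\begin{lemma}\label{lem:nice}
  The structure $\G$ is homogeneous, $\omega$-categorical and
  transitive, and it has no algebraicity.
\end{lemma}
\begin{proof}
  A bijection between subsets of $G$ is a partial isomorphism exactly
  if it preserves and reflects the relations ``same block'' and ``same
  part''. A finite such map extends to an automorphism: first extend
  the induced map on blocks to a permutation, then match the two parts
  of each block with those of its image, and finally extend to a
  bijection between matched parts. So $\G$ is homogeneous, and
  therefore $\omega$-categorical. It is transitive since all
  one-element substructures are isomorphic. Finally, if $Y$ is finite
  and $v\notin Y$, then transposing $v$ with any of the infinitely
  many other points of its part outside $Y$ gives an element of
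  $\Stab(Y)$.
\end{proof}

\begin{notation}
  Define maps $z,c,d$ and $t_n$, $n\in\N$, on $G$ by
  \[
    z(i,e,x):=(i,-e,x),\qquad c(i,e,x):=(i,e,0),\qquad
    d(i,e,x):=(i,-e,0),
  \]
  \[
    t_n(i,e,x):=
    \begin{cases}
      (i,-e,0)&\text{if }i<n,\\
      (i,e,0)&\text{if }i\geq n.
    \end{cases}
  \]
  For $s,t\in\End(\G)$, write $s\approx t$ if $s$ and $t$ agree
  outside finitely many blocks.
\end{notation}

All these maps are endomorphisms, since they fix $i$ and multiply $e$
by a sign depending only on $i$. Clearly $z^2=\id_G$, and
$v\mathrel{E_2}z(v)$ for all $v\in G$. Moreover, $t_n\approx c$ for
every $n$, while $t_n\to d$ pointwise.

\subsection{Proof strategy}

\begin{theorem}[{cf.~\cite[Theorem~4.9 and
    Remark~4.14]{PS}}]\label{thm:counter}
  In the Zariski topology on $\End(\G)$, the sequence $(t_n)$
  converges both to $c$ and to $d$. Hence this topology is not
  Hausdorff, and it is strictly coarser than the pointwise topology.
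\end{theorem}

An equation solved by infinitely many $t_n$ tells us two things about
$c$: one because $t_n\approx c$, and one because $t_n\to d$. They are
supplied by the next two lemmas, whose proofs follow in
Subsection~\ref{sec:details}.

\begin{lemma}\label{lem:congruence}
  The equivalence relation $\approx$ is compatible with
  composition. In particular, $s\approx t$ implies
  $\varphi(s)\approx\varphi(t)$ for every term $\varphi$.
\end{lemma}

\begin{lemma}\label{lem:sign}
  If $\varphi$ is a term of degree $k$, then
  $\varphi(d)=\varphi(c)z^k$.
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:counter} from
  Lemmas~\ref{lem:congruence} and~\ref{lem:sign})]
  Since $\TZ\subseteq\Tpw$, the pointwise limit $d$ is a Zariski
  limit. To see that $c$ is one as well, we show that each generating
  set $M_{\varphi,\psi}$ containing $c$ contains almost all $t_n$. So
  let $\varphi,\psi$ be terms of degrees $k,\ell$ with
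  $\varphi(t_n)=\psi(t_n)$ for infinitely many $n$. We have to prove
  $\varphi(c)=\psi(c)$.

  For any one such $n$, Lemma~\ref{lem:congruence} gives
  $\varphi(c)\approx\varphi(t_n)=\psi(t_n)\approx\psi(c)$. In
  particular, $\varphi(c)$ and $\psi(c)$ agree at some point $v$.

  Letting $n\to\infty$ through the solutions gives
  $\varphi(d)=\psi(d)$. By Lemma~\ref{lem:sign} and $z^2=\id_G$, this
  means
  \[
    \varphi(c)=\psi(c)z^{k+\ell}.
  \]
  If $k+\ell$ were odd, evaluation at $v$ would show that the
  endomorphism $\psi(c)$ identifies the $E_2$-adjacent points $v$ and
  $z(v)$, although $E_2$ has no loops. So $k+\ell$ is even, and
  $\varphi(c)=\psi(c)$.

  As $c\neq d$, the topology $\TZ$ is not Hausdorff, and so it differs
  from $\Tpw$.
\end{proof}

Together with Lemma~\ref{lem:nice}, this answers
Question~\ref{q:main}.

\subsection{Proof details}\label{sec:details}

\begin{proof}[Proof (of Lemma~\ref{lem:congruence})]
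  Let $s\approx s'$ and $t\approx t'$, and let $Y$ be a finite union
  of blocks outside which $s=s'$ and $t=t'$. Then $st=s't'$ outside
  $Y\cup t^{-1}(Y)$. Since $t$ preserves $E_1$, the preimage of any
  block under $t$ lies within a single block. Hence $st\approx s't'$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:sign})]
  If $u\mathrel{E_2}u'$, then $d(u)=c(u')$. For $p\in\End(\G)$ and
  $v\in G$, this applies to $u=p(v)$ and $u'=pz(v)$. Therefore
  \[
    dp=cpz\qquad\text{for all }p\in\End(\G).
  \]
  We now use induction on $k$, the case $k=0$ being trivial. For
  $k\geq 1$, write $\varphi(s)=p_ks\chi(s)$ with $\chi$ of degree
  $k-1$. Then
  \[
    \varphi(d)=p_kd\,\chi(d)=p_kc\,\chi(d)z=p_kc\,\chi(c)z^{k}
    =\varphi(c)z^k.\qedhere
  \]
\end{proof}

\begin{remark}
  The method also recovers the vector space examples
  of~\cite[Theorem~A]{NGMP}. Consider the monoid of injective linear
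  self-maps of a space of countably infinite dimension over a finite
  field, and let $\lambda\neq 0,1$ be a scalar. Let $t_n$ multiply the
  first $n$ basis vectors by $\lambda$ and fix the others, so that
  $t_n\to\lambda\id$ pointwise. Write $s\approx t$ if $s-t$ has finite
  rank; this is compatible with composition, and $t_n\approx\id$.
  Suppose that terms $\varphi,\psi$ of degrees $k,\ell$ agree at
  infinitely many $t_n$. Then the injective maps $\varphi(\id)$ and
  $\psi(\id)$ agree at a nonzero vector, and
  $\lambda^k\varphi(\id)=\lambda^\ell\psi(\id)$. It follows that
  $\lambda^k=\lambda^\ell$ and $\varphi(\id)=\psi(\id)$. Thus both
  $\id$ and $\lambda\id$ are Zariski limits of $(t_n)$.
\end{remark}

\begin{thebibliography}{EJMPP23}

\bibitem[BEKP18]{BEKP}
M.~Bodirsky, D.~Evans, M.~Kompatscher and M.~Pinsker.
A counterexample to the reconstruction of $\omega$-categorical
structures from their endomorphism monoids.
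\emph{Israel J. Math.}, 224(1):57--82, 2018.

\bibitem[Bod07]{Bodirsky}
M.~Bodirsky.
Cores of countably categorical structures.
\emph{Log. Methods Comput. Sci.}, 3(1), 2007.

\bibitem[Cam90]{Cameron}
P.~J. Cameron.
\emph{Oligomorphic permutation groups}.
London Math. Soc. Lecture Note Ser. 152, Cambridge University Press,
1990.

\bibitem[EJM$^+$23]{EJMMMP}
L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D. Mitchell, M.~Morayne and
Y.~P\'eresse.
Automatic continuity, unique Polish topologies, and Zariski topologies
on monoids and clones.
\emph{Trans. Amer. Math. Soc.}, 376, 2023. arXiv:1912.07029.

\bibitem[EJMPP23]{EJMPP}
L.~Elliott, J.~Jonu\v{s}as, J.~D. Mitchell, Y.~P\'eresse and
M.~Pinsker.
Polish topologies on endomorphism monoids of relational structures.
\emph{Adv. Math.}, 431:109214, 2023.

\bibitem[Hod97]{Hodges}
W.~Hodges.
\emph{A shorter model theory}.
Cambridge University Press, 1997.

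\bibitem[MP25]{MP}
P.~Marimon and M.~Pinsker.
A guide to topological reconstruction on endomorphism monoids and
polymorphism clones.
arXiv:2512.01086, 2025.

\bibitem[NGMP26]{NGMP}
J.~de la Nuez Gonz\'alez, Z.~Ghadernezhad, P.~Marimon and M.~Pinsker.
Minimal and intrinsic topologies on monoids of elementary embeddings.
arXiv:2603.28419, 2026.

\bibitem[PS23]{PS}
M.~Pinsker and C.~Schindler.
On the Zariski topology on endomorphism monoids of omega-categorical
structures.
\emph{J. Symb. Log.}, 2023, doi:10.1017/jsl.2023.81.
Numbering refers to arXiv:2308.09466.

\end{thebibliography}

\end{document}
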